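\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\HFKh}{\widehat{\mathit{HFK}}}
\newcommand{\HFLh}{\widehat{\mathit{HFL}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}

\title{A short proof of the deform-spinning formula in knot Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Juh\'asz and Zemke showed that the knot Floer invariant of the slice disk obtained by
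  deform-spinning a knot along a diffeomorphism $d$ is the map induced by $d$.
  Their proof rests on their computation of the trace and cotrace cobordism maps.
  We give a short proof that does not assume this computation. Its main step is that
  elementary cobordism maps supported away from a handlebody commute with the
  triangle products that change that handlebody.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the invariant $t_{D,P} \in \HFKh(K,P)$ that Juh\'asz and
Marengon~\cite{JM} assign to a slice disk $D$ of a decorated knot $(K,P)$.
Litherland's deform-spinning~\cite{Lith} produces a slice disk $D_{K,d}$ of $-K \# K$
from an automorphism $d$ of $(S^3,K)$ that fixes a ball about a point of $K$.
Write $V = \HFKh(K,P)$, and let $E \colon \HFKh(-K \# K,P) \to V^* \otimes V$ be the
connected sum isomorphism. Juh\'asz and Zemke \cite[Theorem~5.1]{JZSlice} proved that
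\[
E(t_{D_{K,d},P}) = d_* \in \Hom(V,V),
\]
and used this to tell apart slice disks with diffeomorphic complements.
We reprove their formula in Theorem~\ref{thm:main}, together with its extension to
concordances \cite[Theorem~6.1]{JZSlice}.

The difficulty lies in the identification $\HFKh(-K,P) \cong V^*$. There are two pairings
between these groups: the canonical one, which is read off from a Heegaard diagram, and
the map induced by $I \times (S^3,K)$ with both ends incoming. One has to show that they
agree. This is the trace formula of \cite[Theorem~1.1]{JZContact}, whose dual form is
quoted in~\cite{JZSlice}. It was proved for closed 3-manifolds by Zemke~\cite{ZDual}, and
for the full link Floer complex in \cite[Theorem~9.1]{JZStab}.
Both \cite{ZDual} and \cite{JZContact} deduce it from the fact that the cobordism $\cX$ of
a Heegaard triple induces the triangle product $x \otimes y \mapsto xy$, and most of their
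work on it goes into this fact. They compute the map of $\cX$ on a doubled Heegaard diagram,
and then compute the transition maps that undo the doubling. The argument
in~\cite{JZContact} also requires the computation of a contact gluing map.

We keep their reduction to $\cX$, but avoid computing its map on any diagram.
Let $A_0$, $A_1$, and $A_2$ be the handlebodies of the triple. A Floer class $x$ of the
pair $(A_0,A_1)$ defines a map $a \mapsto x \cdot a$ that replaces $A_1$ by $A_0$ inside any
3-manifold. Handles and bands attached elsewhere commute with this map
(Lemma~\ref{lem:local}), and $\cX$ is built from such handles and bands. Hence, if $\Theta$
is the unit class of $(A_1,A_1)$, then
\[
F_{\cX}(x \otimes y) = F_{\cX}\bigl(x \cdot (\Theta \otimes y)\bigr)
= x \cdot F_{\cX}(\Theta \otimes y) = xy.
\]
The last step holds because inserting $\Theta$ turns $\cX$ into a product cobordism.
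Apart from the construction of the link cobordism maps, we use only the basic properties of
triangle counts recalled in Section~\ref{sec:review}. We treat the hat version for doubly
pointed Heegaard triples, which is all that the formula needs; the trace formulas cited above
are more general.

The displayed argument is that of the Yoneda lemma. The map $a \mapsto x \cdot a$ is modeled
on the K\"unneth map of Ozsv\'ath and Szab\'o \cite[Section~6]{OSProp} and on the generalized
1-handle maps of~\cite{ZDual}, and we establish its properties in the way that
Ozsv\'ath and Szab\'o~\cite{OSTri} treat the 2-handle maps. In bordered Floer homology,
Lipshitz, Ozsv\'ath, and Thurston~\cite{LOT} asserted that $\cX$ induces composition of
morphisms. Cohen~\cite{Cohen} proved this using~\cite{ZDual}, and commutation statements
similar to ours have been deduced from it; see, for example, Guth and Kang~\cite{GK}.
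We argue in the opposite direction. The final passage from the trace to slice disks combines
the cut-and-paste observation of~\cite{JZSlice} with the usual duality argument
for a TQFT~\cite{Atiyah}.

\section{Slice disks from concordances and from deform-spinning}\label{sec:disks}

All manifolds are smooth and oriented, and all Floer groups have coefficients in $\bF_2$.
A decorated link cobordism carries a dividing set that cuts its surface into a $w$-region and
a $z$-region, and it induces a map $F$ on $\HFLh$. We work with Zemke's
construction of these maps~\cite{ZLink}, summed over $\mathrm{Spin}^c$ structures.
It agrees with the construction of Juh\'asz~\cite{JCob} by \cite[Theorem~1.4]{JZContact}.
This comparison is already implicit in the statement of the formula, as $t_{D,P}$ was
introduced using one construction and $E$ using the other. It plays no further role, and we
use nothing else from~\cite{JZContact}.

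Let $D$ be a slice disk of a knot with basepoints $P = \{w,z\}$. Decorate $D$ with one arc
separating $w$ from $z$, and view $(D^4,D)$ as a cobordism from the empty set. Then
\[
t_{D,P} = F_{(D^4,D)}(1).
\]
This is the definition of~\cite{JM}, with the ball removed there put back as a 0-handle.

Let $\cC = (C,\sigma)$ be a decorated concordance from $(K,P)$ to $(K',P')$, so that $\sigma$
consists of two arcs joining the ends of the annulus $C \subset I \times S^3$.
Let $B$ be an open ball that meets $K$ in an unknotted arc and whose closure misses the
basepoints, and let $p \in K \cap B$.

\begin{define}
  We call $\cC$ \emph{straight} if $C$ and $\sigma$ meet $I \times \bar{B}$ in
  $I \times (K \cap \bar{B})$ and $I \times \{p\}$, respectively. In this case,
  \[
  D_{\cC} = C \setminus (I \times B) \subset I \times (S^3 \setminus B) \approx D^4
  \]
  is a slice disk of $-K \# K'$.
\end{define}

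In \cite[Definition~3.7]{JZSlice}, the disk $D_{\cC}$ of a general concordance is defined by
first straightening $\cC$ with an ambient isotopy relative to the boundary. This does not
change $F_{\cC}$, so it suffices to consider straight concordances.

Now let $d$ be an automorphism of $(S^3,K)$ that is the identity on $B$. We take $d$ to
fix $P$, so that $d_*$ is defined, and we shrink $B$ if necessary so that $\bar{B}$ misses $P$.
Choose an isotopy $\phi$ from $\Id_{S^3}$ to $d$ that fixes $B$, which exists
by~\cite{Hatcher}. Let $\cC_\phi$ be the concordance $\bigcup_t \{t\} \times \phi_t(K)$,
decorated with the tracks of $p$ and of a point in the other component of $K \setminus P$.
It is straight, and the \emph{deform-spun slice disk} is $D_{K,d} = D_{\cC_\phi}$.

Finally, let $\cE$ be the cobordism from $(S^3,-K \# K',P)$ to
$(-S^3,-K,P) \sqcup (S^3,K',P')$ obtained by attaching the 3-handle $I \times \bar{B}$,
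containing the band $I \times (K \cap \bar{B})$, along the connected sum sphere.
Its surface is a pair of pants with three dividing arcs. One is $I \times \{p\}$, and the
others join the two outgoing knots to the incoming one. This is the cobordism
$(W',\mathcal{F}')$ of \cite[Section~5]{JZSlice}, and $E = F_{\cE}$.
The map $E$ is an isomorphism \cite[Proposition~5.1]{ZSum}, though our proof does not use this.

\section{Triangle products and cobordism maps}\label{sec:review}

In this section, we list the standard facts that we need. Our 3-manifolds may be disconnected
or empty, but each component must meet the link. The basepoints cut a link into arcs that are
alternately \emph{lower} and \emph{upper}; these lie in the $\alpha$- and
$\beta$-handlebodies of a Heegaard splitting, respectively.

Let $S$ be a closed surface with basepoints of types $w$ and $z$. A \emph{filling} of $S$ is
a union of handlebodies $A$ with $\partial A = S$, together with a trivial tangle that pairs
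the $w$-basepoints with the $z$-basepoints. Two fillings determine a 3-manifold with a
multi-based link, and we write
\[
Y(A,A') = A \cup_S -A' \quad\text{and}\quad H(A,A') = \HFLh(Y(A,A')),
\]
where $A$ contains the lower arcs. Exchanging $A$ and $A'$ reverses the orientations of the
3-manifold and the link. On a diagram, it exchanges the two sets of curves, which preserves
the generators and transposes the differential. This gives the \emph{canonical pairing}
\[
\langle \,\cdot\,,\cdot\, \rangle \colon H(A,A') \otimes H(A',A) \to \bF_2.
\]
When $Y(A,A') = (S^3,K,P)$, it is the identification $\HFKh(-K,P) \cong V^*$ in the formula.

All diagrams are made weakly admissible by winding. Counting holomorphic triangles that avoid
the basepoints gives a product $H(A_0,A_1) \otimes H(A_1,A_2) \to H(A_0,A_2)$, written
$x \otimes y \mapsto xy$. It has the following properties; see \cite[Sections~8 and~9]{OSDisks},
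\cite{JCob}, and \cite[Section~9]{JTZ}.

\begin{enumerate}[label=(T\arabic*), leftmargin=*]
\item\label{T1} The product is associative, and the top-degree generator
  $\Theta_A \in H(A,A)$ is a two-sided unit. Furthermore,
  $\langle xy,u \rangle = \langle x,yu \rangle$, as both sides count the same triangles.
  Changes of attaching curves act by multiplication with a unit, so the product and the
  pairing depend only on the fillings.
\item\label{T2} Enlarge a triple diagram by a new piece in one of three ways: take the
  disjoint union with another triple diagram, attach a tube carrying one meridian in each
  set of curves, or stabilize. In the last two cases, attach the piece in regions containing
  basepoints. The domains we count have multiplicity zero there, so the complexes and the
  triangle count are tensor products of those of the old diagram and of the new piece.
  (Here, a tube counts as a sphere with two basepoints, and a stabilization as a torus with
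  one.) If the first two sets of curves on the new piece are isotopic, then their top
  generator $\Theta$ is a unit, and hence
  \[
  (u \otimes \Theta)(a \otimes b) = ua \otimes b.
  \]
\end{enumerate}

Next, we recall the cobordism maps from \cite[Theorems~A and~B, Sections~5 and~6]{ZLink}.
An \emph{upper band}, called a $\beta$-band there, is an oriented band whose feet lie on two
different upper arcs. Its saddle cobordism has two standard decorations, in which the band
lies in the $w$-region and in the $z$-region, respectively.

\begin{enumerate}[label=(C\arabic*), leftmargin=*]
\item\label{C1} The maps are diffeomorphism invariants and respect composition. Disjoint
  unions induce tensor products, and the mapping cylinder of $f$ induces $f_*$.
\item\label{C2} A 0-handle or a 4-handle is a standard pair $(D^4,D^2)$ with one dividing
  arc. Its map is the identification of $\HFKh$ of the unknot with $\bF_2$.
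  A 1-handle, with feet in regions containing basepoints, adds a tube to the diagram.
  The two meridians of the tube meet at points $\theta^+ = \Theta$ and $\theta^-$, and the map
  is $a \mapsto a \otimes \theta^+$. The map of the reverse 3-handle sends
  $a \otimes \theta^-$ to $a$, and $a \otimes \theta^+$ to $0$.
\item\label{C3} Let $\Gamma$ be an upper band, or a framed link together with an arc from
  each of its components to an upper arc. Write the 3-manifold as $Y(A,Q)$, where $Q$ is
  obtained by attaching 1-handles to a regular neighborhood of $\Gamma$ and the upper arcs.
  Surgery turns $Q$ into another filling $Q'$. The map of the saddle, with either decoration,
  or of the 2-handles, is $a \mapsto a\theta$, for a class $\theta \in H(Q,Q')$ that does not
  depend on $A$.
\end{enumerate}

For a filling $A$, consider $[-1,1] \times A$. Each strand of the tangle sweeps out a disk,
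which we decorate with the arc swept out by its midpoint. Denote this by $\cU_A$ when viewed as a
cobordism from $\emptyset$ to $Y(A,A)$, and by $\bar{\cU}_A$ when viewed as one from $Y(A,A)$
to $\emptyset$. The former consists of 0- and 1-handles, and the latter of 3- and 4-handles.
By~\ref{C2}, the first produces the top generator, and the second reads off the coefficient of
the bottom generator. The bottom generator becomes the top one when the two sets of curves are
exchanged, so
\begin{equation}\label{eq:unit}
F_{\cU_A}(1) = \Theta_A \quad\text{and}\quad F_{\bar{\cU}_A}(u) = \langle u,\Theta_A \rangle.
\end{equation}

\section{Changing a handlebody}\label{sec:action}

From now on, $\Sigma$ is a closed, connected surface with two basepoints $w$ and $z$, and
$A_0$, $A_1$, and $A_2$ are fillings of $\Sigma$.

\begin{define}
  A \emph{complement} is a compact, possibly disconnected 3-manifold $N$ with
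  $\partial N = -\Sigma$, containing a tangle with basepoints in its interior, with the
  following property: for a filling $A$ of $\Sigma$, the union $A \cup N$ is a 3-manifold with
  a multi-based link, and the strand of $A$ is part of a lower arc.

  A \emph{splitting} of $N$ is a surface $S$ in the interior of $N$, passing through the
  basepoints, that cuts $N$ into two parts $Z$ and $-Q$. Here, $Q$ is a filling of $S$
  containing the upper arcs. The part $Z$ is obtained by attaching 1-handles to a collar of
  $\partial N$, which meets the tangle in two vertical arcs, and to balls about the remaining
  lower arcs.
\end{define}

Thus $A \cup N = Y(A \cup Z,Q)$. For example, $-A_2$ is a complement once we push its
basepoints slightly inwards, and it has a splitting for which $Z$ is just a collar.
If we drill out the tangle, then splittings become Heegaard splittings of a sutured manifold.
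Hence, by the Reidemeister--Singer theorem (see \cite[Section~2]{JTZ}), splittings exist, and
any two become isotopic relative to $\partial N$ and the tangle after stabilizations.

Let $x \in H(A_0,A_1)$, and let $S$ be a splitting of $N$. Attach $[-1,1] \times Z$ to the
outgoing end of $I \times Y(A_0,A_1)$ along the bicollar $[-1,1] \times \Sigma$.
This gives a cobordism to $Y(A_0 \cup Z,A_1 \cup Z)$, with a 0-handle for each ball and a
1-handle for each 1-handle of $Z$. We decorate the disks in the 0-handles as for $\cU_A$. Let
\[
x_S \in H(A_0 \cup Z,A_1 \cup Z)
\]
be the image of $x$ under this cobordism. If a 1-handle is added to $Z$, with feet in regions
containing basepoints, then \ref{C1} and~\ref{C2} show that the class for the new surface
$S'$ is
\begin{equation}\label{eq:tube}
x_{S'} = x_S \otimes \Theta.
\end{equation}
Using the triangle product on $S$, we define
\[
\HFLh(A_1 \cup N) \to \HFLh(A_0 \cup N), \qquad a \mapsto x \cdot a := x_S\, a.
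\]

\begin{lem}\label{lem:welldef}
  The class $x \cdot a$ does not depend on the splitting. If $N = -A_2$, then $x \cdot a = xa$.
\end{lem}

\begin{proof}
  Suppose that $S' = f(S)$, where $f$ is isotopic to $\Id_N$ relative to $\partial N$ and the
  tangle. Then $f$ takes $x_S$ to $x_{S'}$, preserves products, and acts trivially on
  $\HFLh(A_i \cup N)$. So $S$ and $S'$ give the same map.

  Now suppose that $S'$ is a stabilization of $S$. After an isotopy, the stabilization is
  performed in a region containing a basepoint. The transition map is then
  $a \mapsto a \otimes c$, where $c$ is the generator on the new torus.
  By \eqref{eq:tube} and~\ref{T2}, we have $x_{S'}(a \otimes c) = x_S\, a \otimes c$, as required.

  For the last claim, take $Z$ to be a collar, in which case $x_S = x$.
\end{proof}

We say that a complement $N'$ is obtained from $N$ by an \emph{elementary move} if it arises
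from a diffeomorphism relative to the boundary, or from one of the following operations in the
interior: attaching a 1-, 2-, or 3-handle away from the tangle; capping off a component
$(S^3,\text{unknot})$ with a 4-handle; or attaching an upper band, with either decoration.
For each $i$, such a move induces a cobordism map
$F_i \colon \HFLh(A_i \cup N) \to \HFLh(A_i \cup N')$.

\begin{lem}\label{lem:local}
  Let $x \in H(A_0,A_1)$ and $a \in \HFLh(A_1 \cup N)$.
  \begin{enumerate}
  \item\label{it:union} If $Y$ is a closed 3-manifold with a multi-based link and
    $y \in \HFLh(Y)$, then $x \cdot (a \otimes y) = (x \cdot a) \otimes y$ for the
    complement $N \sqcup Y$.
  \item\label{it:move} For every elementary move, $F_0(x \cdot a) = x \cdot F_1(a)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  By Lemma~\ref{lem:welldef}, we are free to choose the splitting in each case.
  For~\eqref{it:union}, use the disjoint union of a splitting $S$ of $N$ and a Heegaard surface
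  $T$ of $Y$. Then $x_{S \sqcup T} = x_S \otimes \Theta$ by \ref{C1} and~\eqref{eq:unit},
  and the claim is~\ref{T2}.

  We turn to~\eqref{it:move}. For a diffeomorphism, transport the splitting from $N$ to $N'$.
  For a 4-handle, the claim is a special case of~\eqref{it:union}.

  For a 1-handle, choose a splitting $S$ of $N$ such that the feet lie on $S$ in regions
  containing basepoints. Adding a tube gives a splitting of $N'$.
  By \eqref{eq:tube} and~\ref{T2},
  \[
  x \cdot (a \otimes \theta^{\pm}) = (x \cdot a) \otimes \theta^{\pm}.
  \]
  In view of~\ref{C2}, this proves the claim both for the 1-handle and for the reverse
  3-handle. Every 3-handle arises in this way.

  For a 2-handle or an upper band, choose $\Gamma$ as in~\ref{C3} inside $N$. A Heegaard
  splitting of the sutured manifold obtained by drilling $\Gamma$ and the tangle out of $N$
  gives a splitting $S$ of $N$ for which $Q$ is as in~\ref{C3}. It is also a splitting of $N'$,
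  with the same part $Z$, and hence with the same class $x_S$. Both $F_0$ and $F_1$ are right
  multiplication by the same class $\theta$, so associativity gives
  \[
  F_0(x \cdot a) = (x_S\, a)\theta = x_S(a\theta) = x \cdot F_1(a). \qedhere
  \]
\end{proof}

\section{The triangle and trace cobordisms}\label{sec:trace}

Let $b_i$ be the strand of $A_i$, and let $p_i$ be its midpoint. For $n \le 3$, take a
$2n$-gon $\Delta$, label every other side by $e_0,\dots,e_{n-1}$, and form the 4-manifold
\[
(\Delta \times \Sigma) \cup \bigcup_i (e_i \times A_i).
\]
It contains the surface $(\Delta \times \{w,z\}) \cup \bigcup_i (e_i \times b_i)$, which we
decorate with the arcs $e_i \times \{p_i\}$. Each unlabeled side of $\Delta$ gives a boundary
component. A bigon gives $\cU_{A_0}$ or $\bar{\cU}_{A_0}$. A rectangle gives
$I \times Y(A_0,A_1)$ with the product decoration. When both of its ends are incoming,
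this is the \emph{trace cobordism}
\[
\Lambda \colon Y(A_0,A_1) \sqcup Y(A_1,A_0) \to \emptyset.
\]
A hexagon gives the \emph{triangle cobordism} of \cite[Section~8]{OSDisks},
\[
\cX(A_0,A_1,A_2) \colon Y(A_0,A_1) \sqcup Y(A_1,A_2) \to Y(A_0,A_2).
\]
Gluing a bigon to an unlabeled side of a hexagon yields a rectangle. Consequently,
\begin{align}
\cX(A_1,A_1,A_2) \circ (\cU_{A_1} \sqcup \Id) &= \Id_{Y(A_1,A_2)}, \label{eq:cup}\\
\bar{\cU}_{A_0} \circ \cX(A_0,A_1,A_0) &= \Lambda. \label{eq:cap}
\end{align}

\begin{lem}\label{lem:moves}
  There is a sequence of elementary moves from $N = (-A_1) \sqcup Y(A_1,A_2)$ to $-A_2$ that
  induces the decorated cobordism $\cX(A_0,A_1,A_2)$ for every filling $A_0$.
\end{lem}

\begin{proof}
  The hexagon consists of two rectangles, one along each incoming side, joined by a strip along
  $e_1$. So the cobordism is obtained from the product on $A_0 \cup N$ by attaching
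  $[-1,1] \times A_1$ along slightly shrunken copies of $-A_1$ and $A_1$ in the interior of $N$.
  The outgoing end is identified with $A_0 \cup -A_2$ by a diffeomorphism that is the identity
  on $A_0$ and is independent of it.
  Now $A_1$ is a ball about $b_1$ with some 1-handles attached. Hence $[-1,1] \times A_1$
  consists of a 4-dimensional 1-handle containing the band $[-1,1] \times b_1$, followed by
  2-handles attached away from the knot. It remains to decompose the first piece.

  List the basepoints and the ends of the dividing arcs on the two incoming knots in cyclic
  order as
  \[
  (w,p,z,q) \quad\text{and}\quad (w',q',z',p').
  \]
  Here, $p$ and $p'$ are the two copies of $p_1$, while $q = p_0$ and $q' = p_2$.
  The upper arcs are those containing $p$ and $q'$. One dividing arc runs from $p$ to $p'$ along
  the core of the band, and the other two join $q$ and $q'$ to the outgoing end.

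  First, attach the 1-handle with its feet near $p$ and $p'$ but off the knots, so that the band
  runs over it. Push the band off the dividing arc into the $z$-region, and slide its second
  foot just past $z'$. Its feet now lie between $p$ and $z$ and between $q'$ and $z'$, so it is
  an upper band. Attaching it gives a knot with cyclic order
  \[
  (w,p,z',p',w',q',z,q).
  \]

  What is left of the surface is a cylinder on this knot. The dividing arc from $p$ to $p'$
  cuts off a half-disk containing $z'$, and the arcs from $q$ and $q'$ are vertical.
  Introduce a canceling saddle and maximum on the cylinder, with the saddle in the $w$-region
  and the maximum on the arc from $p$ to $p'$. The saddle is an upper band with feet between
  $w$ and $p$ and between $w'$ and $q'$. It pinches off a split unknot through $p$, $z'$, $p'$,
  and $w'$. The maximum caps off this unknot by a disk with one dividing arc, which amounts to a
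  3-handle along a sphere enclosing the unknot, followed by a 4-handle.

  All of these steps take place in the interior of the complement, and none involves $A_0$.
\end{proof}

\begin{prop}\label{prop:triangle}
  We have $F_{\cX(A_0,A_1,A_2)}(x \otimes y) = xy$ for all $x \in H(A_0,A_1)$ and
  $y \in H(A_1,A_2)$.
\end{prop}

\begin{proof}
  Let $N$ be as in Lemma~\ref{lem:moves}, and consider
  $\Theta_{A_1} \otimes y \in \HFLh(A_1 \cup N)$. By Lemma~\ref{lem:local}\eqref{it:union} and
  Lemma~\ref{lem:welldef},
  \[
  x \cdot (\Theta_{A_1} \otimes y) = x\Theta_{A_1} \otimes y = x \otimes y.
  \]
  Applying Lemma~\ref{lem:local}\eqref{it:move} to each move of Lemma~\ref{lem:moves}, we obtain
  \[
  F_{\cX(A_0,A_1,A_2)}(x \otimes y) = x \cdot F_{\cX(A_1,A_1,A_2)}(\Theta_{A_1} \otimes y).
  \]
  By \eqref{eq:unit} and~\eqref{eq:cup}, the right-hand side is $x \cdot y$, which equals $xy$
  by Lemma~\ref{lem:welldef}.
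\end{proof}

\begin{prop}\label{prop:trace}
  We have $F_\Lambda(x \otimes y) = \langle x,y \rangle$ for all $x \in H(A_0,A_1)$ and
  $y \in H(A_1,A_0)$.
\end{prop}

\begin{proof}
  By \eqref{eq:cap}, Proposition~\ref{prop:triangle}, \eqref{eq:unit}, and~\ref{T1},
  \[
  F_\Lambda(x \otimes y) = F_{\bar{\cU}_{A_0}}(xy) = \langle xy,\Theta_{A_0} \rangle
  = \langle x,y\Theta_{A_0} \rangle = \langle x,y \rangle. \qedhere
  \]
\end{proof}

\section{The invariant of a deform-spun slice disk}

We return to the notation of Section~\ref{sec:disks}. Let $V = \HFKh(K,P)$ and
$V' = \HFKh(K',P')$, and identify $\HFKh(-K,P)$ with $V^*$ using the canonical pairing.

\begin{thm}[{Juh\'asz--Zemke \cite[Theorems~5.1 and~6.1]{JZSlice}}]\label{thm:main}
  For every decorated knot $(K,P)$ in $S^3$, and every automorphism $d$ of $(S^3,K)$ that is the
  identity on $B$,
  \[
  E(t_{D_{K,d},P}) = d_* \in \Hom(V,V) \cong V^* \otimes V.
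  \]
  More generally, for every decorated concordance $\cC$ from $(K,P)$ to $(K',P')$,
  \[
  E(t_{D_{\cC},P}) = F_{\cC} \in \Hom(V,V') \cong V^* \otimes V'.
  \]
\end{thm}

\begin{proof}
  We may assume that $\cC = (C,\sigma)$ is straight. Write $\cC^\circ$ for $\cC$ viewed as a
  cobordism from $\emptyset$ to $(-S^3,-K,P) \sqcup (S^3,K',P')$.
  Gluing $\cE$ to $(D^4,D_{\cC})$ puts back $I \times \bar{B}$, and so recovers
  $(I \times S^3,C)$. One dividing arc is $I \times \{p\}$, and the remaining ones concatenate
  to a single arc joining the two ends of $C$. As $C$ cut along $I \times \{p\}$ is a disk, this
  arc is isotopic to the second arc of $\sigma$. Hence
  $\cE \circ (D^4,D_{\cC}) = \cC^\circ$, and we can write
  \[
  E(t_{D_{\cC},P}) = F_{\cC^\circ}(1) = \sum_j y_j \otimes v_j \in V^* \otimes V'.
  \]

  Choose a doubly pointed Heegaard splitting $(S^3,K,P) = Y(A_0,A_1)$, and let $\Lambda$ be its
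  trace cobordism. The composite $(\Lambda \sqcup \Id) \circ (\Id \sqcup \cC^\circ)$ is $\cC$
  with collars added to its ends. By \ref{C1} and Proposition~\ref{prop:trace}, for every
  $x \in V$,
  \[
  F_{\cC}(x) = \sum_j F_\Lambda(x \otimes y_j)\, v_j = \sum_j \langle x,y_j \rangle\, v_j.
  \]
  This is the second formula.

  For the first, take $\cC = \cC_\phi$. The diffeomorphism $(t,s) \mapsto (t,\phi_t(s))$ of
  $I \times S^3$ takes the identity cobordism of $(S^3,K,P)$ to $\cC_\phi$. It restricts to the
  identity on the incoming end and to $d$ on the outgoing end. So $\cC_\phi$ is the mapping
  cylinder of $d$, and $F_{\cC_\phi} = d_*$ by~\ref{C1}.
\end{proof}

\begin{rem}
  The applications in \cite[Sections~5 and~6]{JZSlice} use the trace formula only through
  Theorem~\ref{thm:main}. For example, combined with Sarkar's formula~\cite{Sarkar} for the
  basepoint moving map, it distinguishes the spun and the 1-roll-spun slice disks of $-K \# K$
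  whenever that map is not the identity. The statement about all roll-spun disks in
  \cite[Theorem~5.4]{JZSlice} is conditional on a lift to integer coefficients, which we do not
  address.
\end{rem}

\end{document}
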